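\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\Rt{\mathbb{R}_{\max}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\mpconv}{mpconv}

\title{Cramer, Tverberg and Sierksma in max-plus convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaubert and Meunier proved that Sierksma's conjectured bound on the number of
Tverberg partitions holds in max-plus convexity. We give a short proof from
first principles. For generic points, a formula of Cramer type produces a
Tverberg point together with a tree, and the partitions are obtained by coloring
this tree. A passage to the limit covers all other configurations, including
those with infinite coordinates.
\end{abstract}

\maketitle

\section{Introduction}

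The starting point of this note is the following classical result.

\begin{theorem}[Tverberg's theorem \cite{Tverberg}]
Any $(d+1)(q-1)+1$ points of $\R^d$ can be split into $q$ parts in such a way
that some point lies in the convex hull of every part.
\end{theorem}

Such a splitting is a \emph{Tverberg partition}. Sierksma predicted that there
are always many of them.

\medskip

\paragraph{\bf Conjecture} (Sierksma's Dutch cheese conjecture \cite{Sierksma})
Any $(d+1)(q-1)+1$ points of $\R^d$ admit at least $((q-1)!)^d$ unordered
Tverberg partitions into $q$ parts.

\medskip

For ordinary convexity we know only of partial results; see the survey
\cite{BaranySoberon} and the recent papers \cite{Blagojevic,Soberon}. For
max-plus convexity, the conjecture is the main theorem of Gaubert and Meunier
\cite{GM}, and theirs is the only proof we are aware of. It first obtains one
max-plus Tverberg partition, using B\'ar\'any's colorful Carath\'eodory theorem
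\cite{Barany}, Sarkaria's construction \cite{Sarkaria} and an asymptotic analysis
of a parametric linear system. A perturbation argument then gives an expansion
property of a bipartite graph attached to this partition. Finally, two inductive
results on bipartite graphs, based on Hall's marriage theorem, provide the other
partitions.

The proof in Section~\ref{sec:cheese} needs no initial partition, no theorem of
ordinary convexity, and neither Hall's theorem nor linear programming duality. We
write down the Tverberg point by a formula, and the bipartite graph that comes
with it is a tree. Existence and counting are then settled at the same time.
Section~\ref{sec:colorful}, which is not needed for the main theorem, shows that
this tree also gives the max-plus colorful Carath\'eodory theorems of \cite{GM}.

The ingredients have precedents. The formula is the max-plus Cramer rule
\cite{GondranMinoux,RGST,AGG}, applied to a matrix in which each row is repeated
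$q-1$ times. For $q=2$, the tree is essentially the linkage tree of Sturmfels and
Zelevinsky \cite{SZ}. Loho and Smith \cite{LohoSmith} use the same repetition and
study the resulting trees as tope linkage covectors, so the generic case of
Lemma~\ref{lem:tree} below is known in that language. Related trees occur in
\cite[Section~12]{Postnikov} and in the study of tropical medians \cite{CJ}. The
ideas of excluding cycles by genericity and of distributing $q-1$ points at a
time among the parts both come from \cite[Lemma~2 and Theorem~13]{GM}. Our
contribution is the observation that Cramer's rule can replace the rest of that
proof. None of the results just cited is assumed below.

\bigskip

\paragraph{\bf Notation: } We write $[n]=\{1,\ldots,n\}$ and
$\Rt=\R\cup\{-\infty\}$. The topology of $\Rt$ is the one for which
$\exp:\Rt\to[0,\infty)$ is a homeomorphism. Thus $+$ and $\max$ are continuous
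and $[-\infty,0]$ is compact. Vectors are in bold type. Maxima, inequalities and
the addition of a scalar to a vector are understood coordinate by coordinate.

For $\bs{p}\in\Rt^d$, put $\bar{\bs{p}}=(\bs{p},0)\in\Rt^{d+1}$. The max-plus
convex hull $\mpconv\{\bs{a}_i:i\in S\}$ of finitely many points of $\Rt^d$
consists of the points $\bs{p}$ such that
$$\bar{\bs{p}}=\max_{i\in S}\,(\lambda_i+\bar{\bs{a}}_i)$$
for some $\lambda_i\in\Rt$. The last coordinate of this equation is the usual
condition $\max_{i\in S}\lambda_i=0$. A set is max-plus convex if it contains the
hull of each of its finite subsets. A \emph{max-plus Tverberg partition} of
$\bs{a}_1,\ldots,\bs{a}_n$ is a partition of $[n]$ into sets $S_1,\ldots,S_q$
such that the $q$ hulls $\mpconv\{\bs{a}_i:i\in S_l\}$ share a point. The
$\bs{a}_i$ need not be distinct.

\section{Tverberg's theorem and the Dutch cheese conjecture}
\label{sec:cheese}

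Here is the main theorem of \cite{GM} (Theorem~12 there).

\begin{theorem}[Max-plus Sierksma theorem]\label{thm:main}
Let $d\geq1$, $q\geq2$ and $n=(d+1)(q-1)+1$. Any points
$\bs{a}_1,\ldots,\bs{a}_n$ of $\Rt^d$ admit at least $((q-1)!)^d$ unordered
max-plus Tverberg partitions into $q$ parts.
\end{theorem}

Since the bound is positive, this includes the max-plus Tverberg theorem and, for
$q=2$, the max-plus Radon theorem.

As an illustration, take $d=1$, $q=3$ and real numbers $a_1<\cdots<a_5$. With the
coefficients $(\lambda_i)=(0,0,0,a_3-a_4,a_3-a_5)$, the maximum of the vectors
$\lambda_i+(a_i,0)$ is $(a_3,0)$. Its first coordinate is attained for $i=3,4,5$
and its second for $i=1,2,3$. Any partition into three parts that all meet both
triples is therefore a Tverberg partition. There are two such partitions:
$\{3\},\{1,4\},\{2,5\}$ and $\{3\},\{1,5\},\{2,4\}$.

The following lemma provides such coefficients in general. It concerns a
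bipartite graph whose vertex set is the disjoint union of the \emph{points}
$i\in[n]$ and the \emph{coordinates} $j\in[d+1]$.

\begin{lemma}\label{lem:tree}
Let $n=(d+1)(q-1)+1$ and let $\bs{v}_i=(v_{1,i},\ldots,v_{d+1,i})\in\Rt^{d+1}$
for $i\in[n]$. There are $\lambda_1,\ldots,\lambda_n\in\Rt$ with
$\max_i\lambda_i=0$, and a bipartite tree $T$ on all the points and coordinates
in which every coordinate has degree $q$, such that the vector
$\bs{x}=\max_i(\lambda_i+\bs{v}_i)$ satisfies
\begin{equation}\label{eq:tight}
\lambda_i+v_{j,i}=x_j\qquad\text{for every edge $ij$ of $T$.}
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the matrix $(v_{j,i})$ is \emph{generic}, meaning that its
entries are real and linearly independent over $\mathbb{Q}$. The \emph{weight} of
a map $f$ from a subset of $[n]$ to $[d+1]$ is the sum of the $v_{f(i),i}$ over
its domain. Define
\begin{itemize}
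\item $\lambda_i$ as the largest weight of a map $[n]\setminus\{i\}\to[d+1]$
that takes each value $q-1$ times;
\item $x_j$ as the largest weight of a map $[n]\to[d+1]$ that takes the value $j$
exactly $q$ times and each other value $q-1$ times.
\end{itemize}
Extending a map of the first kind by $i\mapsto j$ gives a map of the second kind.
Hence $\lambda_i+v_{j,i}\leq x_j$ for all $i$ and $j$. Conversely, fix a map $f$
attaining $x_j$. Deleting any of the $q$ points $i\in f^{-1}(j)$ leaves a map of
the first kind, so $x_j-v_{j,i}\leq\lambda_i$ for these points. Let $T$ be the
graph in which each $j$ is joined to these $q$ points. Then \eqref{eq:tight}
holds and $\bs{x}=\max_i(\lambda_i+\bs{v}_i)$. Subtracting one constant from all
the $\lambda_i$ and $x_j$, we obtain $\max_i\lambda_i=0$.

If $T$ had a cycle, the alternating sum of the equations \eqref{eq:tight} along
it would cancel all the $\lambda_i$ and $x_j$. It would leave a vanishing signed
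sum of distinct entries $v_{j,i}$, contrary to genericity. So $T$ is a forest. As
it has $q(d+1)$ edges and $n+d+1=q(d+1)+1$ vertices, it is a tree.

An arbitrary matrix over $\Rt$ is the limit of a sequence of generic ones,
because the entries of a generic matrix can be chosen one at a time, each
avoiding a countable set. Along a subsequence, the tree $T$ is constant and each
$\lambda_i$ converges in $[-\infty,0]$. By continuity, the equations
$\max_i\lambda_i=0$ and \eqref{eq:tight} hold in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:tree} to the vectors $\bs{v}_i=\bar{\bs{a}}_i$. Since
$x_{d+1}=\max_i\lambda_i=0$, we have $\bs{x}=\bar{\bs{p}}$ for some
$\bs{p}\in\Rt^d$. If $S\subseteq[n]$ contains a neighbor of every coordinate,
then \eqref{eq:tight} gives
$\max_{i\in S}(\lambda_i+\bar{\bs{a}}_i)=\bar{\bs{p}}$, and so
$\bs{p}\in\mpconv\{\bs{a}_i:i\in S\}$. Consequently, a coloring of the points with
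$q$ colors defines a max-plus Tverberg partition whenever all $q$ colors appear
among the neighbors of each coordinate.

Root $T$ at the point $n$, and give this point the color $q$. Each coordinate has
one parent and $q-1$ children, and each point other than $n$ is the child of
exactly one coordinate. Visit the $d+1$ coordinates in order of distance from the
root. When a coordinate is reached, its parent is colored and its children are
not, and we give the children the $q-1$ remaining colors in any of the $(q-1)!$
possible ways. This produces $((q-1)!)^{d+1}$ distinct colorings of the required
kind. An unordered partition arises from at most $(q-1)!$ of them, since the part
containing $n$ always has color $q$. We obtain at least $((q-1)!)^d$ partitions.
\end{proof}

\subsection*{Remark:} All the partitions constructed share the same point
$\bs{p}$. The link with Cramer's rule is the following. Repeat each row of a
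generic matrix $(v_{j,i})$ so that it occurs $q-1$ times. Before normalization,
the $\lambda_i$ are the maximal max-plus minors (permanents) of this
$(n-1)\times n$ matrix. The identity $x_j=\max_i(\lambda_i+v_{j,i})$ is the
Laplace expansion of the square matrix obtained by adding one more copy of row
$j$.

\section{The colorful Carath\'eodory theorems}
\label{sec:colorful}

The other new results of \cite{GM} are the theorem below (Theorem~8 there) and
its special case in which $C$ is a single point (Theorem~7 there). The argument
is that of Gaubert and Meunier, with the case $q=2$ of Lemma~\ref{lem:tree} in
place of their lemma based on assignment duality and Hall's theorem.

\begin{theorem}[Max-plus colorful Carath\'eodory theorem]
Let $C\subseteq\Rt^d$ be max-plus convex, and let $X_1,\ldots,X_{d+1}$ be finite
subsets of $\Rt^d$ such that each $\mpconv(X_i)$ meets $C$. Then one can select
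$\bs{y}_i\in X_i$ for $i\in[d+1]$ so that
$\mpconv\{\bs{y}_1,\ldots,\bs{y}_{d+1}\}$ meets $C$.
\end{theorem}

\begin{proof}
Pick $\bs{b}_i\in C\cap\mpconv(X_i)$ for $i\in[d+1]$, and put
$\bs{b}_{d+2}=\bs{b}_1$. Apply Lemma~\ref{lem:tree} with $q=2$ to the vectors
$\bar{\bs{b}}_i$. As before $\bs{x}=\bar{\bs{p}}$, and $\bs{p}\in C$ by
convexity. Root $T$ at the point $d+2$, and let $j(i)$ be the parent of the point
$i\in[d+1]$. Every coordinate has exactly one child, so $i\mapsto j(i)$ is a
permutation of $[d+1]$.

Since $\bs{b}_i\in\mpconv(X_i)$, there are $\bs{y}_i\in X_i$ and $\mu_i\in\Rt$
such that $\mu_i+\bar{\bs{y}}_i\leq\bar{\bs{b}}_i$, with equality in coordinate
$j(i)$. Then $\lambda_i+\mu_i+\bar{\bs{y}}_i\leq\bar{\bs{p}}$, again with equality
in coordinate $j(i)$ by \eqref{eq:tight}. Therefore
$\bar{\bs{p}}=\max_{i\in[d+1]}(\lambda_i+\mu_i+\bar{\bs{y}}_i)$, and
$\bs{p}\in\mpconv\{\bs{y}_1,\ldots,\bs{y}_{d+1}\}$.
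\end{proof}

\end{document}
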